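\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\newcommand{\X}{\mathbf X}
\newcommand{\U}{\mathbf U}
\newcommand{\W}{\mathbf W}
\newcommand{\R}{\mathbb R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\toD}{\stackrel{\mathcal D}{\longrightarrow}}

\title{Efficient estimation in additive models at every degree of correlation between covariates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the normalization of replicated microarrays, the covariates of an additive model differ from one another by a small amount $b$. For $G$ genes, Jiang, Fan and Fan (2010) gave a limit theorem for $b=O(G^{-1/4})$, with rate at best $G^{-1/4}$. We show that a single estimator, which does not use $b$, is asymptotically normal whenever $Gb^2\to\infty$. Without this condition no estimator is uniformly consistent. For twice continuously differentiable components the rate is $(\sqrt G\,b)^{-1}+G^{-2/5}$. For normal errors and H\"older smoothness $s>1/2$ we find the pointwise minimax risk with its exact constant: it is the risk of an oracle who knows the other components, plus an explicit multiple of $1/(Gb^2)$. We also find the order of the minimax risk, conditional on the covariates, for every $s>0$ and every $b$. The restriction $s>1/2$ in the exact formula cannot be removed.
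\end{abstract}

\section{Introduction}

Additive models with nearly identical covariates occur when replicated DNA microarrays are normalized. For gene $g$ and array $j$, let $X_{gj}$ be the log intensity and $Y_{gj}$ the log ratio of treatment to control. The semilinear model of Fan et al.\ (2005) is
\begin{equation}\label{model}
Y_{gj}=\alpha_g+m_j(X_{gj})+\varepsilon_{gj},\qquad g=1,\dots,G,\quad j=1,\dots,J.
\end{equation}
Here $\alpha_g$ is a treatment effect, $m_j$ is an unknown intensity effect, and the errors have variance $\sigma^2$. The number $J\ge2$ is fixed and $G$ is large. Differences between arrays remove the $\alpha_g$ and leave an additive model. We estimate $m_1(x)$ under the normalization $Em_1(X_{g1})=0$.

Replicated intensities agree closely. To describe this, Jiang, Fan and Fan (2010), cited below as JFF, introduced the working model
\begin{equation}\label{work}
X_{g1}=X_{gk}+bu_{gk},\qquad k=2,\dots,J,
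\end{equation}
where $b=b_G\to0$ and $u_{gk}$ is independent of $X_{gk}$. They expand $m_1(X_{g1})$ about $X_{gk}$, estimate $m_1'$ and integrate. Their main result, Theorem~2.3, gives asymptotic normality at rate $\sqrt G\,b$ when $Gb^4=O(1)$. The expansion leaves a bias that is in general of order $b$, and the best rate in that theorem is $G^{-1/4}$; they remark that a higher order approximation can improve it. For fixed correlation they use a second estimator, based on backfitting, and they leave its behavior under high correlation open. We know of no later limit theorem or lower bound for this problem.

For a fixed design much more is known. Stone (1985) obtained the univariate rate for each component. Opsomer and Ruppert (1997) and Mammen, Linton and Nielsen (1999) analyzed backfitting, and Horowitz, Klemel\"a and Mammen (2006) showed that even the minimax constants are those of an oracle who knows the other components. The recent minimax results of Ferrere, Gamboa and Loubes (2026) assume a joint density bounded above and away from zero, which excludes \eqref{work}. The nonasymptotic $L^2$ bounds of Wahl (2014) do allow strong dependence. However, the remainder in his Corollary~2 is at least of order $1/(Gb^3)$ under \eqref{work}.

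In this paper we treat all $b\in(0,1]$ together. We prove asymptotic normality of one estimator over the whole range $Gb^2\to\infty$, without \eqref{work} and without assuming that the $m_j$ are differentiable. For normal errors and components in a H\"older class of order $s>1/2$ and radius $L$, we prove that the minimax mean squared error is asymptotic to
\begin{equation}\label{Rstar}
R_G^*=\frac{\sigma^2V(x)}{Gb^2}
+\kappa_sL^{2/(2s+1)}\left\{\frac{J\sigma^2}{(J-1)Gf_1(x)}\right\}^{2s/(2s+1)}.
\end{equation}
Here $f_1$ is the density of $X_{g1}$, $V(x)$ is the integral \eqref{V}, and $\kappa_s$ is the minimax constant of the white noise model. The second term is the oracle risk. Thus the oracle property holds exactly when $b\gg G^{-1/(4s+2)}$. For $s=2$ this threshold is $G^{-1/10}$.

Our estimator first undersmooths and then smooths again, a device taken from Horowitz, Klemel\"a and Mammen (2006), Wahl (2014) and Gregory, Mammen and Wahl (2021). Its first step is a fixed effects regression on a graph, whose variance is governed by a graph Laplacian [Jochmans and Weidner (2019)]. The closest discrete analogue is due to Chen (2023). For ranking on a one-dimensional grid, that paper bounds the error, up to logarithmic factors, by a local term plus a long-range term. The two terms of \eqref{Rstar} have the same origin.

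Section~2 defines the estimator and gives its limit law. Section~3 contains the minimax theorems. Section~4 verifies the conditions in two examples, and Section~5 lists open questions. The conditions are collected in Appendix~A and the proofs in Appendix~B.

\section{Estimation of additive components at every degree of correlation}

Write $\X_g=(X_{g1},\dots,X_{gJ})^\top$, and let $\X=(X_1,\dots,X_J)^\top$ be a generic copy. Its law may depend on $G$. Conditions (i)--(iii) of Appendix~A say that the coordinates of $\X$ lie within $O(b)$ of one another, that one of them, $T=X_a$, fills $[0,1]$, and that another is spread around $T$ on the scale $b$. Conditions (iv) and (v) are needed only to identify constants.

\subsection{Binned backfitting followed by smoothing}

Cut the line into bins $[i\delta,(i+1)\delta)$, where $1/\delta$ is an integer. Let $\cV$ be the space of tuples $\theta=(\theta_1,\dots,\theta_J)$ of functions that are constant on each bin. Let $\tilde\theta$ be any minimizer over $\cV$ of
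\begin{equation}\label{LS}
\min_{\alpha_1,\dots,\alpha_G}\ \sum_{g=1}^G\sum_{j=1}^J\{Y_{gj}-\alpha_g-\theta_j(X_{gj})\}^2 .
\end{equation}
The normal equations are the backfitting equations for bin smoothers. For a compactly supported Lipschitz function $K$, put $K_h=h^{-1}K(\cdot/h)$ and
\[
\Lambda_K(\theta)=\int K_h(t-x)\theta_1(t)\,dt-\Bigl(\int K\Bigr)\frac1G\sum_{g=1}^G\theta_1(X_{g1}).
\]
We take $\int K=1$ and estimate $m_1(x)$ by
\begin{equation}\label{est}
\hat m_1(x)=\Lambda_K(\tilde\theta).
\end{equation}

In this section we assume that $|m_j(t)-m_j(t')|\le C|t-t'|^\gamma$ for all $j$, with fixed $C$ and $\gamma\in(1/2,1]$, and that
\begin{equation}\label{tune}
h\to0,\qquad \delta/h\to0,\qquad G\delta/\log G\to\infty,\qquad G\delta^{2\gamma}\to0 .
\end{equation}
The choice $\delta\asymp G^{-1}\log^2G$ meets the last two requirements for every such $\gamma$.

\subsection{Asymptotic normality}

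Let $B_h(x)=\int K(z)\{m_1(x+hz)-m_1(x)\}\,dz$. This is the usual smoothing bias. It involves neither $b$ nor the other components.

\begin{Theorem}\label{clt}
Assume conditions {\rm(i)--(iii)}, \eqref{tune} and $Gb^2\to\infty$. With probability tending to one, all minimizers of \eqref{LS} give the same estimator $\hat m_1(x)=\sum_{g,j}w_{gj}Y_{gj}$, with weights determined by the covariates, and
\[
\sigma_G^2:=\sigma^2\sum_{g,j}w_{gj}^2\asymp\frac1{Gb^2}+\frac1{Gh}.
\]
Moreover,
\[
\sigma_G^{-1}\{\hat m_1(x)-m_1(x)-B_h(x)\}\toD\mathcal N(0,1).
\]
\end{Theorem}

To evaluate $\sigma_G^2$, put $\W=\mathbf I_J-J^{-1}\mathbf 1\mathbf 1^\top$ and $\U=(\X-T\mathbf 1)/b$. When $b\to0$, let $Q$ be the limit law of $(T,\U)$ in condition (v), and let $f$ and $F$ be the density and distribution function of $T$ under $Q$. Define
\begin{equation}\label{V}
I(t)=f(t)\operatorname{tr}\{\W\operatorname{Cov}_Q(\U\mid T=t)\},\qquad
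V(x)=\int_0^1\frac{\{F(t)-1(t>x)\}^2}{I(t)}\,dt .
\end{equation}
When $b$ is bounded away from zero, put $V(x)=0$. Finally, let
\[
\tau^2=\frac{J\sigma^2}{(J-1)f_1(x)} .
\]

\begin{Theorem}\label{var}
If conditions {\rm(iv)} and {\rm(v)} are added to the assumptions of Theorem~\ref{clt}, then
\[
\sigma_G^2=\left\{\frac{\sigma^2V(x)}{Gb^2}+\frac{\tau^2\int K^2}{Gh}\right\}\{1+o_p(1)\}.
\]
\end{Theorem}

An oracle who knew $m_2,\dots,m_J$ would regress $Y_{g1}-(J-1)^{-1}\sum_{k\ge2}\{Y_{gk}-m_k(X_{gk})\}$ on $X_{g1}$, with error variance $J\sigma^2/(J-1)$. The second term above is the asymptotic variance of the oracle's kernel estimator. Taylor's formula for $B_h(x)$ now gives the following.

\begin{Corollary}\label{cor}
In the setting of Theorem~\ref{var}, let $m_1$ be a fixed twice continuously differentiable function, up to its centering constant. Let $K$ be symmetric and $h=h_0G^{-1/5}$.
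\begin{enumerate}
\item[\rm(a)] If $G^{1/10}b\to0$, then $\sqrt G\,b\,\{\hat m_1(x)-m_1(x)\}\toD\mathcal N(0,\sigma^2V(x))$.
\item[\rm(b)] If $G^{1/10}b\to\beta\in(0,\infty]$ and $\tau\to\tau_0$, then
\[
G^{2/5}\{\hat m_1(x)-m_1(x)\}\toD
\mathcal N\left(\frac{h_0^2}2m_1''(x)\int z^2K(z)\,dz,\ \frac{\sigma^2V(x)}{\beta^2}+\frac{\tau_0^2\int K^2}{h_0}\right).
\]
\end{enumerate}
\end{Corollary}

\begin{Remark}
Part (a) extends the rate of JFF from $b=O(G^{-1/4})$ to $b=o(G^{-1/10})$ and has no bias term. In their range no derivatives are needed: the conclusion of (a) holds for every $\gamma>1/2$ with $h=G^{-1/2}\log G$.
\end{Remark}

\begin{Remark}
The minimum of \eqref{LS}, divided by $G(J-1)$, is consistent for $\sigma^2$, because only $o(G)$ bin values are fitted and $G\delta^{2\gamma}\to0$. When $B_h(x)=o_p(\sigma_G)$, Theorem~\ref{clt} therefore gives confidence intervals without knowledge of $b$ or $V(x)$.
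\end{Remark}

\section{Minimax estimation of additive components}

In this section the errors are normal. For $s>0$ put $\ell=\lceil s\rceil-1$. Let $\Sigma(s,L)$ be the class of functions $\mu$ on $\R$ with $|\mu^{(\ell)}(t)-\mu^{(\ell)}(t')|\le L|t-t'|^{s-\ell}$. For fixed $L,M>0$ let
\[
\cM=\{m:\ m_j\in\Sigma(s,L)\text{ and }\|m_j\|_\infty\le M\text{ for all }j,\ \ Em_1(X_1)=0\}.
\]
The conditional minimax risk is
\[
R_G=\inf_{\hat m}\ \sup_{m\in\cM,\ \alpha}E\bigl[\{\hat m-m_1(x)\}^2\mid\X_1,\dots,\X_G\bigr].
\]
The infimum is over all estimators, which may use $s,L,M,\sigma$ and the law of $\X$. The unconditional minimax risk $\bar R_G$ is defined in the same way without the conditioning.

\subsection{The exact risk}

Consider the white noise model $dZ(t)=\mu(t)\,dt+dB(t)$ on $\R$, where $B$ is a two-sided Brownian motion. Put
\[
\kappa_s=\inf_{\hat\mu}\sup_{\mu\in\Sigma(s,1)}E\{\hat\mu-\mu(0)\}^2\in(0,\infty).
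\]
This constant depends on $s$ alone. The use of such renormalized problems goes back to Low (1992) and Donoho and Low (1992).

\begin{Theorem}\label{exact}
Assume conditions {\rm(i)--(v)}, $s>1/2$ and $Gb^2\to\infty$. With $R_G^*$ as in \eqref{Rstar}, we have $R_G/R_G^*\to1$ in probability and $\bar R_G/R_G^*\to1$. This remains true if $Em_j(X_j)=0$ is imposed for every $j$.
\end{Theorem}

\begin{Remark}
Take $h=G^{-1/(2s+1)}$ and a kernel whose moments of orders $1,\dots,\ell$ vanish. The proof shows that \eqref{est}, truncated to $[-M,M]$, attains the order of $R_G^*$. When $b\ll G^{-1/(4s+2)}$ it also attains the constant. In the other cases we approach the constant by adding a bounded nonlinear correction.
\end{Remark}

\subsection{The rate for every smoothness}

\begin{Theorem}\label{rate}
Assume conditions {\rm(i)--(iii)}. For any $s>0$ and any sequence $b\in(0,1]$, the ratio of $R_G$ to
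\[
G^{-2s/(2s+1)}+\min\left\{1,\ \frac1{G^{\min(2s,1)}\,b^2}\right\}
\]
is bounded in probability, and so is its reciprocal.
\end{Theorem}

\begin{Remark}
Hence $Gb^2\to\infty$ is necessary for uniform consistency. The theorem also shows that \eqref{Rstar} can have the wrong order for $R_G$ when $s<1/2$. At $s=1/2$ the order is right, but the constant is not. Indeed, for $G^{-1/2}\ll b\ll G^{-1/4}$ the proof gives $R_G\ge c/(Gb^2)$ with probability at least $1/2$, where $c$ does not depend on $\sigma$. This contradicts \eqref{Rstar} for small $\sigma$.
\end{Remark}

\section{Examples}

\subsection{The working model}

In \eqref{work}, let $X_2,\dots,X_J$ have fixed densities $f_k$ that are continuous and positive on their support $[0,1]$. Let $u_k$ have any fixed compactly supported density $p_k$, and let $x\in(0,1)$ and $b\to0$. Then conditions (i)--(iv) on the covariates hold for large $G$.

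Indeed, $f_1(t)=Ef_2(t-bu_2)$ gives (i), (iii) and the first part of (iv). For (ii), take $a=2$, $a'=1$ and $S_t=t+bA$, where $A=\{p_2\ge c\}$ has positive measure. The overlap requirement follows from continuity of translation in $L^1$. Given $X_1=t$ near $x$, the density of $u_k$ is at most $Cp_k$. Since $f_k$ is bounded below, this gives the second part of (iv).

For $J=2$ the law of $(T,\U)$ is a fixed product law, so (v) holds. For $J>2$ the working model does not specify the joint law. Suppose, for example, that $f_k=f$, $p_k=p$, and $X_2,\dots,X_J$ are conditionally independent given $X_1$. The density of $(X_2,u_2,\dots,u_J)$ then converges pointwise to $f(t)\prod_kp(u_k)$, and (v) follows from Scheff\'e's lemma. In both cases
\[
V(x)=\frac{J}{(J-1)^2\operatorname{Var}(u_2)}\left\{\int_0^x\frac{F^2}{f}+\int_x^1\frac{(1-F)^2}{f}\right\}.
\]

For $J=2$, $f=1$ and $\operatorname{Var}(u_2)=1$, we get $\sigma^2V(x)=\frac23\sigma^2\{1-3x(1-x)\}$. The limit variance printed in Theorem~2.3 of JFF is then $\sigma^2/2$, which is smaller when $x(1-x)<1/12$. We believe that the printed constant is in error. In its derivation the factor $1/f_k(t)$ is taken outside an integral in $t$, and two different summation indices over genes are identified. Our proofs use no result of that paper.

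\subsection{Designs on a band}

Let $\X\in[0,1]^J$ satisfy (i). Suppose that each pair $(X_1,X_k)$ has a density that is at most $C/b$, and at least $c/b$ on $\{(t,y)\in[0,1]^2:|t-y|\le cb\}$. Then (ii) and (iii) hold with $a=1$, and (iv) holds if the densities $f_1$ are equicontinuous at $x$. The conditional mean and variance of $X_k-X_1$ may vary with $X_1$. The case $b=1$ includes the classical setting of a continuous positive joint density, so \eqref{est} also serves for nonhighly correlated covariates.

\section{Discussion}

For $s>1/2$, correlation adds exactly the term $\sigma^2V(x)/(Gb^2)$ to the asymptotic oracle risk. The following questions are not settled here.
\begin{enumerate}
\item[(i)] For $s\le1/2$, our least favorable functions depend on the observed covariates. We have not determined the order of the unconditional risk for $s<1/2$, nor the exact constant for $s\le1/2$.
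\item[(ii)] Theorem~\ref{clt} answers the backfitting question of JFF for bin smoothers followed by one smoothing step. It does not cover local linear backfitting.
\item[(iii)] Our proofs use independence across $g$. Lagged interest rates, the second application in JFF, would require a version for time series.
\end{enumerate}

\appendix
\section{Conditions}

The constants $0<c_0\le1\le C_0$ do not depend on $G$, and $b=b_G\in(0,1]$. For a set, $|\cdot|$ denotes Lebesgue measure.

\begin{enumerate}
\item[(i)] The vectors $\X_g$ are i.i.d. Each $X_j$ has a density $f_j\le C_0$, and $|X_j-X_k|\le C_0b$. The errors are independent of one another and of the covariates. They have mean zero, variance $\sigma^2>0$ and uniformly integrable squares. The $\alpha_g$ are arbitrary and may depend on the covariates.

\item[(ii)] For some fixed $a\ne a'$, the variable $T=X_a$ takes values in $[0,1]$, and the law of $(T,X_{a'})$ dominates $c_0/b$ times Lebesgue measure on a Borel set $S\subset\{(t,y):0\le t\le1,\ |y-t|\le C_0b\}$. The sections $S_t=\{y:(t,y)\in S\}$ satisfy $|S_t\cap S_{t'}|\ge c_0b$ whenever $t,t'\in[0,1]$ and $|t-t'|\le c_0b$.

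\item[(iii)] The interval $[x-c_0,x+c_0]$ lies in $(0,1)$, and $f_1\ge c_0$ on it.

\item[(iv)] The densities $f_1$ are equicontinuous at $x$ as $G$ varies. There is a fixed nondecreasing function $\omega$ with $\omega(0+)=0$ such that
\[
P(X_k\in A\mid X_1=t)\le\omega\{P(X_k\in A)/b\}
\]
for $k\ge2$, all Borel sets $A$ and almost all $t\in[x-c_0,x+c_0]$.

\item[(v)] Either $b$ is bounded away from zero, or $b\to0$ and the law of $(T,\U)$ converges in total variation to a law $Q(dt,d\mathbf u)=q(t,\mathbf u)\,dt\,\nu(d\mathbf u)$, where $\nu$ is a probability measure on $\R^J$.
\end{enumerate}

\section{Proofs of theorems}

Throughout, $G$ is large and $c,C$ are positive constants that do not depend on $G$. In an expectation over $\X$, the functions are held fixed even if they depend on the data. Only bins meeting $[-C_0,1+C_0]$ matter, so we may take $\dim\cV\le C/\delta$. Put
\[
v=b^{-2}+h^{-1},\qquad \eta=\{\log G/(G\delta)\}^{1/4}\to0 .
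\]
Lemmas~\ref{poin}--\ref{dec} use only (i)--(iii), $h\to0$, $\eta\to0$ and $\delta=o(b\wedge h)$. In Theorem~\ref{clt} we have $\delta=o(G^{-1/2})=o(b)$, so they apply.

For a tuple $\theta$, write $\theta(\X)=(\theta_j(X_j))_{j\le J}$. Its step version $\theta^\delta\in\cV$ takes on each bin the value of $\theta$ at the left endpoint. Let
\[
\langle r,\theta\rangle_G=G^{-1}\sum_gr(\X_g)^\top\W\theta(\X_g),\qquad\|\theta\|_G^2=\langle\theta,\theta\rangle_G .
\]

Call a bin \emph{heavy} for array $j$ if $X_j$ falls in it with probability at least $\eta\delta$. Let $H_j$ be the union of these bins, and let $\cH$ be the event that $X_j\in H_j$ for all $j$. By (ii), $f_a\ge c_0^2$ on $[0,1]$, so $H_a=[0,1)$. By (iii), all bins inside $[x-c_0,x+c_0]$ are heavy for array 1. For any interval $A$ with $|A|\ge\delta$,
\begin{equation}\label{light}
P(X_j\in A\setminus H_j)\le3\eta|A| .
\end{equation}
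In particular $P(\cH^c)\le C\eta$. For $p=1,2$ define
\[
[\theta]_p^p=J^{-1}\sum_{j<k}E\{|\theta_j(X_j)-\theta_k(X_k)|^p;\ X_j\in H_j,\ X_k\in H_k\},
\]
and let $[\theta]_{2,G}$ be the sample version of $[\theta]_2$. Since $|\W\mathbf z|^2=J^{-1}\sum_{j<k}(z_j-z_k)^2$,
\begin{equation}\label{dom}
[\theta]_{2,G}\le\|\theta\|_G,\qquad E\{|\W\theta(\X)|^2;\cH\}\le[\theta]_2^2 .
\end{equation}

Divide $[0,1]$ into $n=\lceil4/(c_0b)\rceil$ equal \emph{blocks}. Let $\bar\theta$ be the function on $\R$ that equals the block average of $\theta_a$ at the midpoint of each block, is linear between midpoints, and is constant beyond the extreme midpoints. Put $\psi_j=(\theta_j-\bar\theta)1_{H_j}$. The first lemma passes from differences to a derivative, in the spirit of Bourgain, Brezis and Mironescu (2001).

\begin{Lemma}\label{poin}
For $p=1,2$ and every bounded Borel tuple $\theta$,
\begin{gather}
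\iint_{t,t'\in[0,1],\ |t-t'|\le c_0b/2}|\theta_a(t)-\theta_a(t')|^p\,dt\,dt'\le Cb\,[\theta]_p^p,\label{nonloc}\\
b^p\int|\bar\theta'|^p+E|\bar\theta(X_j)-\bar\theta(T)|^p+E|\psi_j(X_j)|^p\le C[\theta]_p^p .\label{split}
\end{gather}
The same is true if every $H_j$ is replaced by $\R$.
\end{Lemma}

\begin{proof}
Let $k(t,t')=|S_t\cap S_{t'}\cap H_{a'}|$. Compare $\theta_a(t)$ and $\theta_a(t')$ with $\theta_{a'}(y)$ for $y$ in this intersection, and integrate. Each $y$ lies in $S_{t'}$ only for $t'$ in a set of measure at most $2C_0b$. Hence
\begin{equation}\label{two}
\iint k(t,t')|\theta_a(t)-\theta_a(t')|^p\,dt\,dt'
\le Cb\iint_{S,\ y\in H_{a'}}|\theta_a(t)-\theta_{a'}(y)|^p\,dt\,dy\le Cb^2[\theta]_p^p .
\end{equation}
By (ii) and \eqref{light}, for every $t$,
\[
\int|(S_t\cap S_z)\setminus H_{a'}|\,dz\le CbP(|X_{a'}-t|\le C_0b,\ X_{a'}\notin H_{a'})\le C\eta b^2 .
\]
So $k(t,z)\ge c_0b/2$ for all $z\in[0,1]$ within $c_0b$ of $t$, apart from a set of measure at most $C\eta b$. If $|t-t'|\le c_0b/2$, both $k(t,z)$ and $k(t',z)$ are therefore at least $c_0b/2$ on a set of $z$ of measure at least $c_0b/4$. It follows that
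\[
|\theta_a(t)-\theta_a(t')|^p\le Cb^{-2}\int\{k(t,z)|\theta_a(t)-\theta_a(z)|^p+k(t',z)|\theta_a(t')-\theta_a(z)|^p\}\,dz .
\]
Integrating and using \eqref{two} gives \eqref{nonloc}.

Points in equal or adjacent blocks are within $c_0b/2$ of each other. Jensen's inequality and \eqref{nonloc} thus bound $b^p\int|\bar\theta'|^p$ and $\int_0^1|\theta_a-\bar\theta|^p$ by $C[\theta]_p^p$. Next,
\[
|\bar\theta(X_j)-\bar\theta(T)|^p\le Cb^{p-1}\int_{|t-T|\le C_0b}|\bar\theta'(t)|^p\,dt,
\]
and the right side has expectation at most $Cb^p\int|\bar\theta'|^p$. Finally, when $X_j\in H_j$,
\[
\psi_j(X_j)=\{\theta_j(X_j)-\theta_a(T)\}+\psi_a(T)+\{\bar\theta(T)-\bar\theta(X_j)\}.
\]
This proves \eqref{split}. With $H_j=\R$ the proof is the same, and there is no exceptional set.
\end{proof}

The next lemma uses the effective resistance argument of Spielman and Srivastava (2011). The essential point is that the bound \eqref{lev} does not involve $b$.

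\begin{Lemma}\label{good}
For $\theta\in\cV$, $t\in H_j$, $t'\in H_k$ and $|t-t'|\le3C_0b$,
\begin{equation}\label{lev}
|\theta_j(t)-\theta_k(t')|^2\le C(\eta\delta)^{-1}[\theta]_2^2 .
\end{equation}
There is an event $\Omega_G$, determined by the covariates and of probability $1-o(G^{-2})$, on which $(1-\eta)[\theta]_2^2\le[\theta]_{2,G}^2$ for all $\theta\in\cV$, and the count in every heavy bin is within a factor $1\pm\eta$ of its mean.
\end{Lemma}

\begin{proof}
By \eqref{split}, $\bar\theta$ varies by at most $Cb^{-1/2}[\theta]_2$ over a distance $3C_0b$. Also by \eqref{split}, each heavy bin contains a point at which $|\psi_j|\le C(\eta\delta)^{-1/2}[\theta]_2$. Since $\theta_j$ is constant on the bin and $\delta\le b$, \eqref{lev} follows.

We use the matrix Chernoff bound [Tropp (2012)]. It says that the average of $G$ i.i.d.\ positive semidefinite $d\times d$ matrices, with identity mean and norm at most $R$, has an eigenvalue below $1-\eta$ with probability at most $d\exp\{-\eta^2G/(2R)\}$. Apply it to the quadratic forms contributed by the genes to $[\theta]_{2,G}^2$, on $\cV$ modulo the null space of $[\cdot]_2$. By \eqref{lev} we can take $R=C/(\eta\delta)$. The failure probability is at most $CG\exp(-c\eta^{-1}\log G)$. The scalar Chernoff inequality gives a bound of the same form for the bin counts.
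\end{proof}

\begin{Lemma}\label{dec}
Let $K$ be Lipschitz with compact support. On $\Omega_G$, uniformly over $\theta\in\cV$ with $\|\theta\|_G\le1$,
\begin{equation}\label{decomp}
\Lambda_K(\theta)=\int K_h(t-x)\psi_1(t)\,dt+\Bigl(\int K\Bigr)\{\bar\theta(x)-E\bar\theta(T)\}+o(\sqrt v).
\end{equation}
The two main terms are $O(h^{-1/2})$ and $O(b^{-1})$. Hence there is $r_K\in\cV$ with $\Lambda_K=\langle r_K,\cdot\rangle_G$ on $\cV$ and $\|r_K\|_G^2\le Cv$.
\end{Lemma}

\begin{proof}
On $\Omega_G$ we have $[\theta]_2\le2$. By \eqref{split}, $\int K_h(t-x)\{\bar\theta(t)-\bar\theta(x)\}\,dt=O(\sqrt h/b)$. In the centering term, replacing $\theta_1(X_{g1})$ by $\theta_a(X_{ga})$ costs $O(1)$. By the bound on bin counts, replacing the resulting average by $E\theta_a(T)$ costs at most $\eta E|\theta_a(T)-\bar\theta(x)|=O(\eta/b)$. Replacing this by $E\bar\theta(T)$ costs $O(1)$. All four errors are $o(\sqrt v)$. The bounds on the main terms follow from \eqref{split}, (iii) and the Cauchy--Schwarz inequality.
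\end{proof}

\begin{proof}[Proof of Theorem~\ref{clt}]
Work on $\Omega_G$ and write $r=r_K$. Let $\mathbf Y_g$ and $\boldsymbol\varepsilon_g$ be the response and error vectors of gene $g$. Criterion \eqref{LS} equals $\sum_g|\W\{\mathbf Y_g-\theta(\X_g)\}|^2$. Its normal equations give
\[
\Lambda_K(\tilde\theta)=\langle r,\tilde\theta\rangle_G=G^{-1}\sum_gr(\X_g)^\top\W\mathbf Y_g .
\]
Thus the weights of gene $g$ are $G^{-1}\W r(\X_g)$, and $\sigma_G^2=\sigma^2\|r\|_G^2/G$. Since $\W\mathbf 1=0$ and $\|m_j-m_j^\delta\|_\infty\le C\delta^\gamma$,
\begin{equation}\label{lin}
\Lambda_K(\tilde\theta)=\Lambda_K(m)+G^{-1}\sum_gr_K(\X_g)^\top\W\boldsymbol\varepsilon_g+O(\sqrt v\,\delta^\gamma).
\end{equation}
This holds for any value of $\int K$, and the remainder is $o(\sqrt{v/G})$.

We next bound $\|r\|_G$ from below. Fix a smooth $\phi_0$ with $0\le\phi_0\le1=\phi_0(x)$ and support in $[x-c_0/2,x+c_0/2]$. By (iii) and the bin counts, the step version of $(\phi_0,\dots,\phi_0)$ has $\Lambda_K\ge c$ and norm at most $Cb$. The step version of $(K((\cdot-x)/h),0,\dots,0)$ has $\Lambda_K\ge c$ and norm at most $C\sqrt h$. Hence $\|r\|_G^2\asymp v$. In particular,
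\[
\Lambda_K(m)=m_1(x)+B_h(x)+O_p(G^{-1/2})=m_1(x)+B_h(x)+o_p(\sigma_G).
\]

It remains to bound the largest weight. Let $N=\max_{g,k}|r_k(X_{gk})-r_a(X_{ga})|$, and suppose the maximum is attained at $(g,k)$. If $X_{gk}\in H_k$, then \eqref{lev} gives $N\le C(\eta\delta)^{-1/2}\|r\|_G$.

Otherwise, apply $\Lambda_K=\langle r,\cdot\rangle_G$ to the indicator, in coordinate $k$, of the bin containing $X_{gk}$. If $k=1$, then $K_h(\cdot-x)$ vanishes on this bin. It follows that $r_k(X_{gk})$ differs by at most 1 from the average of $J^{-1}\sum_jr_j(X_{g'j})$ over the genes $g'$ in the bin. Each term of this average is within $(1-J^{-1})N$ of $r_a(X_{g'a})$. Also $|X_{g'a}-X_{ga}|\le3C_0b$. So \eqref{lev} gives
\[
N\le(1-J^{-1})N+C(\eta\delta)^{-1/2}\|r\|_G+1 .
\]
In both cases $\max w_{gj}^2/\sum w_{gj}^2\le C/(G\eta\delta)\to0$. The Lindeberg theorem, applied to \eqref{lin} conditionally on the covariates, completes the proof.
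\end{proof}

\begin{proof}[Proof of Theorem~\ref{var}]
We prove, for any value of $\int K$, that
\begin{equation}\label{norm}
\|r_K\|_G^2=v_K+o_p(v),\qquad v_K=\Bigl(\int K\Bigr)^2\frac{V(x)}{b^2}+\frac{\tau^2\int K^2}{\sigma^2h}.
\end{equation}
Passing to subsequences, we may assume that either $h^{-1}=o(v)$ or $h=O(b^2)$. In the second case $h/b\to0$. Steps 1 and 2 write the two terms of \eqref{decomp} as inner products. All errors in these steps are uniform over $[\theta]_2\le2$.

\emph{Step 1: the local term.} Let $\xi_1=(\tau/\sigma)^2K_h(X_1-x)\W\mathbf e_1$, where $\mathbf e_1$ is the first unit vector. We claim that
\begin{equation}\label{loc}
\int K_h(t-x)\psi_1(t)\,dt=E\{\xi_1^\top\theta(\X);\cH\}+o(\sqrt v),\qquad E(|\xi_1|^2;\cH^c)=o(v).
\end{equation}
If $h^{-1}=o(v)$, every term is negligible by \eqref{dom}. So let $h/b\to0$.

Let $A=\{|X_1-x|\le C_Kh\}$, where $[-C_K,C_K]$ contains the support of $K$. By (iv) and \eqref{light}, $P(\cH^c\mid A)\le J\omega(C\eta)\to0$. This gives the second claim. On $\cH$, \eqref{split} gives
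\[
\xi_1^\top\theta(\X)=\frac{K_h(X_1-x)}{f_1(x)}\Bigl\{\psi_1(X_1)-\frac1{J-1}\sum_{k\ge2}\psi_k(X_k)+O(b^{-1/2})\Bigr\}.
\]
The last term contributes $o(h^{-1/2})$ to the expectation. In the others we may drop the restriction to $\cH$, at a cost of at most $Ch^{-1}P(A\cap\cH^c)^{1/2}=o(h^{-1/2})$. By equicontinuity, the term in $\psi_1$ gives the integral in \eqref{loc} up to $o(h^{-1/2})$.

For $k\ge2$ put $\pi_k=P(A\mid X_k)$. For any $\epsilon>0$, Markov's inequality and (iv) give
\[
E\pi_k^2=E(\pi_k;A)\le P(A)\bigl[\epsilon+\omega\{P(A)/(\epsilon b)\}\bigr].
\]
Hence $E\pi_k^2=o(h)$. The term in $\psi_k$ is at most $Ch^{-1}E\{\pi_k|\psi_k(X_k)|\}=o(h^{-1/2})$. This proves \eqref{loc}.

\emph{Step 2: the long-range term.} If $b$ is bounded away from zero, this term is $o(\sqrt v)$ and we put $\zeta=0$. Suppose that $b\to0$. Write $\bar{\mathbf u}(t)=E_Q(\U\mid T=t)$ and $D(t)=F(t)-1(t>x)$.

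By (ii), the law of $(T,U_{a'})$ dominates $c_0$ times Lebesgue measure on a set whose sections have measure at least $c_0$. Hence $E[\{U_{a'}-\bar u_{a'}(T)\}^2;T\in A]\ge c|A|$ for Borel sets $A\subset[0,1]$, and the same holds under $Q$. Since $U_a=0$, we get $I\ge c$ almost everywhere on $[0,1]$. So
\[
\zeta=\frac{D(T)}{I(T)}\W\{\U-\bar{\mathbf u}(T)\}
\]
is bounded, and
\begin{equation}\label{zeta}
E_Q(\zeta\mid T)=0,\qquad f(T)E_Q(\zeta^\top\U\mid T)=D(T),\qquad E_Q|\zeta|^2=V(x).
\end{equation}
For any fixed bounded Borel function $z$,
\begin{equation}\label{shear}
\sup_{|\varphi|\le1,\ 0\le\lambda\le1}\bigl|E\{z(T,\U)\varphi(T+\lambda bU_j)\}-E_Q\{z(T,\U)\varphi(T)\}\bigr|\to0 .
\end{equation}
Indeed, by (v) we may replace $E$ by $E_Q$. The difference is then at most
\[
\iint|(zq)(t-\lambda bu_j,\mathbf u)-(zq)(t,\mathbf u)|\,dt\,\nu(d\mathbf u),
\]
which tends to zero by continuity of translation in $L^1$ and dominated convergence.

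Since $\sum_j\zeta_j=0$ and $P(\cH^c)\to0$, \eqref{split} gives
\[
E\{\zeta^\top\theta(\X);\cH\}=\sum_jE\{\zeta_j\psi_j(X_j)\}+\sum_jE[\zeta_j\{\bar\theta(X_j)-\bar\theta(T)\}]+o(1).
\]
By \eqref{zeta} and \eqref{shear}, $E(\zeta_j\mid X_j)\to0$ in $L^1$. It is bounded, so it also tends to zero in $L^2$, and the first sum is $o(1)$. The second sum equals $b\int\bar\theta'k_G$, where
\[
k_G(t)=b^{-1}\sum_jE[\zeta_j\{1(t<X_j)-1(t<T)\}].
\]
The functions $k_G$ are uniformly bounded by (i). For bounded $\varphi$,
\[
\int\varphi k_G=\sum_j\int_0^1E\{\zeta_jU_j\varphi(T+\lambda bU_j)\}\,d\lambda .
\]
So \eqref{zeta} and \eqref{shear} give $k_G\to D$ in $L^1(\R)$, and hence in $L^2(\R)$.

On the other hand, $\bar\theta(x)-E\bar\theta(T)=\int_0^1\bar\theta'(t)\{P(T\le t)-1(t>x)\}\,dt$, and $P(T\le t)\to F(t)$ uniformly. Since $b^2\int|\bar\theta'|^2\le C$, we conclude that
\begin{equation}\label{glob}
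\bar\theta(x)-E\bar\theta(T)=b^{-1}E\{\zeta^\top\theta(\X);\cH\}+o(\sqrt v).
\end{equation}

\emph{Step 3: the upper bound.} Put $\xi=\xi_1+(\int K)\zeta/b$, so that $\xi=\W\xi$. The cross term in $E|\xi|^2$ is $O(1/b)=o(v)$, and thus $E|\xi|^2=v_K+o(v)$. By \eqref{decomp}, \eqref{loc} and \eqref{glob}, on $\Omega_G$,
\begin{equation}\label{riesz}
\Lambda_K(\theta)=E\{\xi^\top\W\theta(\X);\cH\}+o(\sqrt v)\|\theta\|_G,\qquad\theta\in\cV .
\end{equation}
The Cauchy--Schwarz inequality, \eqref{dom} and Lemma~\ref{good} give $\|r_K\|_G^2\le v_K+o(v)$.

\emph{Step 4: the lower bound.} Fix $\epsilon\in(0,1)$. If $b\to0$, choose $\phi,\chi_j\in C_c^\infty(\R)$ such that $\phi'$ is within $\epsilon$ of $D/I$ and $\chi_j$ is within $\epsilon$ of $-\bar u_jD/I$ in $L^2[0,1]$. Put $\theta_j^\epsilon=b^{-1}\phi+\chi_j$. Then $\W\theta^\epsilon(\X)=\W\{\phi'(T)\U+\chi(T)\}+O(b)$ is bounded, and
\begin{equation}\label{test}
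\limsup E|\W\theta^\epsilon(\X)-\zeta|^2\le C\epsilon^2,\qquad
b\{\theta_1^\epsilon(x)-E\theta_1^\epsilon(X_1)\}\to\int_0^1\phi'D=V(x)+O(\epsilon).
\end{equation}
If $b$ is bounded away from zero, put $\theta^\epsilon=0$.

Let $\theta^*$ be the step version of $(\int K)b^{-1}\theta^\epsilon+((\tau/\sigma)^2K_h(\cdot-x),0,\dots,0)$. Taking the step version changes its value at $\X$ by $O(\delta b^{-2}+\delta h^{-3/2})=o(\sqrt v)$ in $L^2$. Thus $E|\W\theta^*(\X)-\xi|^2\le C\epsilon^2v$. Also $|\W\theta^*(\X)|^2=O(v/h)$ and $Gh\to\infty$, so Chebyshev's inequality gives
\[
\|\theta^*\|_G^2=v_K+O(\epsilon v)+o_p(v).
\]
Since $E(|\xi|^2;\cH^c)=o(v)$, \eqref{riesz} gives the same expansion for $\Lambda_K(\theta^*)$. Now use $\|r_K\|_G^2\ge2\Lambda_K(\theta^*)-\|\theta^*\|_G^2$ and let $\epsilon\to0$.
\end{proof}

For Theorem~\ref{exact} we need finite-dimensional approximations to the white noise problem. Write $Z(K)=\int K\,dZ$. Let $\mathcal K$ be the set of functions in $C_c^\infty(\R)$ whose moments of orders $0,\dots,\ell$ vanish. Fix $P_0,\dots,P_\ell\in C_c^\infty(\R)$ with $\int t^lP_i(t)\,dt=1(i=l)$ for $0\le i,l\le\ell$, and put $K_0=P_0$. Call an estimator \emph{simple} if it has the form
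\[
Z(K_0)+\Psi\{Z(K_1),\dots,Z(K_d)\},\qquad K_1,\dots,K_d\in\mathcal K,
\]
with $\Psi$ bounded and Lipschitz.

\begin{Lemma}\label{wn}
For every $\epsilon>0$ there is a simple estimator with maximum risk at most $\kappa_s+\epsilon$ over $\Sigma(s,1)$. There is also a prior with Bayes risk at least $\kappa_s-\epsilon$ that is carried by finitely many compactly supported functions in $\Sigma(s,L')$, for some $L'<1$.
\end{Lemma}

\begin{proof}
Let $\kappa'\ge\kappa_s$ be the infimum of the maximum risk over simple estimators. It suffices to construct priors of the stated kind with Bayes risk at least $\kappa'-\epsilon$, for then $\kappa'=\kappa_s$.

The risk of a simple estimator is unchanged when a polynomial of degree at most $\ell$ is added to $\mu$. We may therefore restrict $\mu$ to
\[
\Theta=\{\mu\in\Sigma(s,1):\mu(0)=\dots=\mu^{(\ell)}(0)=0\},
\]
which is compact under locally uniform convergence. Simple estimators form a convex set. Their risk is continuous in $\mu$ and convex in the estimator. By the minimax theorem, there is a prior on $\Theta$ under which every simple estimator has Bayes risk at least $\kappa'$. Let $\mathcal F$ be the $\sigma$-field generated by $\{Z(K):K\in\mathcal K\}$. The variables $\Psi\{Z(K_1),\dots,Z(K_d)\}$ are dense in $L^2(\mathcal F)$, so $E\operatorname{Var}\{Z(K_0)\mid\mathcal F\}\ge\kappa'$ under this prior.

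Now add to $\mu$ an independent polynomial $\sum_i\beta_it^i$, with $\beta$ uniform on $[-A,A]^{\ell+1}$. The new data are equivalent to $\mathcal F$ together with $\beta^*=(Z(P_i)+\beta_i)_{i\le\ell}$, where $Z$ is the old process. The new target is $\beta_0=\beta_0^*-Z(K_0)$, so the Bayes risk is $E\operatorname{Var}\{Z(K_0)\mid\mathcal F,\beta^*\}$. As $A\to\infty$, the total variation distance between the laws of $(Z,\beta^*)$ and $(Z,\beta)$ tends to zero. The Bayes risk for a bounded target is continuous in total variation, and $Z(K_0)$ can be approximated in $L^2$ by its truncations. Hence the Bayes risk is at least $\kappa'-o(1)$ as $A\to\infty$. Fix a large $A$.

We next make the supports compact. The functions in the present prior satisfy $|\mu^{(i)}(t)|\le C(1\vee|t|)^{s-i}$ for $i\le\ell$. Let $\chi(t)=\chi_0(R^{-1}\log|t|)$, where $R\ge1$ and $\chi_0$ decreases smoothly from 1 on $(-\infty,0]$ to 0 on $[1,\infty)$. For $1\le k\le\ell+1$ we have $|\chi^{(k)}(t)|\le CR^{-1}|t|^{-k}1(|t|\ge1)$. So $(\chi\mu)^{(\ell)}-\chi\mu^{(\ell)}$ has derivative bounded by $CR^{-1}|t|^{s-\ell-1}$. Also, for $|t|\le|t'|$,
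\[
|(\chi\mu^{(\ell)})(t')-(\chi\mu^{(\ell)})(t)|\le|t'-t|^{s-\ell}+CR^{-1}\int_{|t|}^{|t'|}z^{s-\ell-1}\,dz .
\]
Hence $\chi\mu\in\Sigma(s,1+C_1/R)$ for some $C_1$.

Put $\lambda=(1+2C_1/R)^{-1}$ and replace $\mu$ by $\lambda\chi\mu$. Data with this drift can be generated from data $dZ$ with drift $\mu$, as $\lambda\chi\,dZ+(1-\lambda^2\chi^2)^{1/2}dB'$ with an independent Brownian motion $B'$. The Bayes risk is therefore at least $\lambda^2$ times its previous value. Fix a large $R$. The resulting functions have a common compact support and form a totally bounded set in the uniform norm. Rounding them to a fine finite net within this set changes the Bayes risk arbitrarily little.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact}]
Put $\gamma=\min(s,1)$. The members of $\cM$ are uniformly $\gamma$-H\"older; for $s>1$ this follows by interpolation from the bound $M$. Let $\Upsilon_G=\sup_{m\in\cM}|G^{-1}\sum_gm_1(X_{g1})|$. Expand $m_1$ along the dyadic partitions of $[-C_0,1+C_0]$. The increment at level $l$ is constant on $2^l$ cells and has size $O(2^{-l\gamma})$. Hence
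\begin{equation}\label{ups}
(E\Upsilon_G^2)^{1/2}\le C\sum_{l\ge0}2^{-l\gamma}(2^l/G)^{1/2}\le CG^{-1/2}.
\end{equation}
Take $\delta\asymp G^{-1}\log^2G$, and define $h$ and $d_G$ by $d_G=Lh^s=\tau/\sqrt{Gh}$. Then \eqref{tune} holds, and
\[
R_G^*=\sigma^2V(x)/(Gb^2)+\kappa_sd_G^2\asymp v/G .
\]

\emph{Upper bound.} Take the simple estimator of Lemma~\ref{wn}. Put $A_i=\Lambda_{K_i}(\tilde\theta)$ and
\[
\hat m=A_0+d_G\Psi(A_1/d_G,\dots,A_d/d_G).
\]
The function $\mu(z)=m_1(x+hz)/d_G$ belongs to $\Sigma(s,1)$. Given covariates in $\Omega_G$, the $A_i$ are jointly normal. By \eqref{lin} and \eqref{ups}, their means are $d_G\int K_i\mu+o_p(\sqrt{R_G^*})$, uniformly over $\cM$. By \eqref{norm} and polarization, their covariances are
\[
d_G^2\int K_iK_l+1(i=l=0)\frac{\sigma^2V(x)}{Gb^2}+o_p(R_G^*).
\]
The matrix square root is uniformly continuous on bounded sets. So $(A_i)$ can be coupled, within $o_p(\sqrt{R_G^*})$ in conditional $L^2$, with $(d_GZ(K_i)+1(i=0)N_0)$. Here $Z$ has drift $\mu$, and $N_0$ is an independent centered normal variable with variance $\sigma^2V(x)/(Gb^2)$.

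The map from $(A_i)$ to $\hat m$ has a Lipschitz constant that does not depend on $G$. Hence the maximum conditional risk of $\hat m$ is at most
\[
\sigma^2V(x)/(Gb^2)+(\kappa_s+\epsilon)d_G^2+o_p(R_G^*).
\]
Truncate $\hat m$ to $[-M,M]$, which does not increase the loss. Its maximum conditional risk is at most $C(R_G^*+\Upsilon_G^2)$ on $\Omega_G$ and at most $4M^2$ off $\Omega_G$. By \eqref{ups} and Lemma~\ref{good}, the bound therefore also holds in expectation, with $o$ in place of $o_p$.

\emph{Lower bound.} Draw $\mu$ from the finite prior of Lemma~\ref{wn}. Independently, draw $\beta$ uniformly from $[-A,A]$. With $\theta^\epsilon$ as in \eqref{test}, let $m_j$ be the function
\[
\beta G^{-1/2}\theta_j^\epsilon(t)+1(j=1)\,d_G\,\mu\{(t-x)/h\},
\]
centered so that $Em_j(X_j)=0$. Since $Gb^2\to\infty$ and $L'<1$, we have $m\in\cM$ for large $G$. Take $\alpha_g=-J^{-1}\sum_jm_j(X_{gj})$, so that $\mathbf Y_g=\W m(\X_g)+\boldsymbol\varepsilon_g$.

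Given the covariates, this is a normal shift experiment of fixed finite dimension. It has one direction for $\beta$ and one for each support point $\mu_i$ of the prior. By Chebyshev's inequality, the Gram matrix of these directions, divided by $\sigma^2$, converges in probability.
\begin{itemize}
\item The entry for $\mu_i,\mu_l$ tends to $\int\mu_i\mu_l$, by the choice of $d_G$. The centering constants are $O(d_Gh)$ and do not affect the limit.
\item The entry for $\beta$ tends to $\{V(x)+O(\epsilon)\}/\sigma^2$, by \eqref{zeta} and \eqref{test}. Centering changes it by $O(\epsilon)$, because $E\zeta\to0$.
\item The mixed entries are $O_p(\sqrt G\,d_Gh)=O_p(\sqrt h)$.
\end{itemize}
By \eqref{test}, the target is
\[
m_1(x)=\frac{\beta\{V(x)+O(\epsilon)\}}{\sqrt G\,b}+d_G\mu(0)+o(\sqrt{R_G^*}),
\]
and it is bounded after division by $\sqrt{R_G^*}$.

A normal shift experiment with Gram matrix $\Gamma$ and coefficient vector $\mathbf c$ is equivalent to observing $\mathcal N(\Gamma^{1/2}\mathbf c,\mathbf I)$. This law is continuous in $\Gamma$ in total variation, uniformly for bounded $\mathbf c$. We may therefore compute the Bayes risk with the limiting Gram matrix, up to $o_p(R_G^*)$.

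In the limit the problems for $\beta$ and $\mu$ are independent, so their Bayes risks add. The second contributes at least $(\kappa_s-\epsilon)d_G^2$. The first is absent if $b$ is bounded away from zero. Otherwise it is a normal location problem, and for large $A$ it contributes at least $\{1-O(\epsilon)\}\sigma^2V(x)/(Gb^2)$. Hence $R_G\ge\{1-O(\epsilon)-o_p(1)\}R_G^*$. The prior on $m$ does not depend on the observed covariates, so taking expectations gives the same bound for $\bar R_G$. Let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rate}]
Put $h=G^{-1/(2s+1)}$ and $\delta\asymp G^{-1}\log^2G$. Following Donoho (1994), consider the modulus
\[
\Delta_G=\sup\{|m_1(x)|:m\in\cM,\ G\|m\|_G^2\le\sigma^2\}.
\]
Then $c\Delta_G^2\le R_G\le2\Delta_G^2$, with an absolute constant $c$. For the first inequality, test $m$ against $-m$, with $\alpha_g$ chosen as in the previous proof; the Kullback--Leibler divergence is at most 2. For the second, let $\|\cdot\|_{\cM}$ be the gauge of the symmetric convex set $\cM$. On its span, $|m_1(x)|\le\Delta_G(\|m\|_{\cM}+\sqrt G\|m\|_G/\sigma)$. By the Hahn--Banach theorem there are vectors $\mathbf w_g$ with
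\[
\sum_g|\mathbf w_g|^2\le\Delta_G^2/\sigma^2,\qquad
\sup_{m\in\cM}\Bigl|m_1(x)-\sum_g\mathbf w_g^\top\W m(\X_g)\Bigr|\le\Delta_G .
\]
The estimator $\sum_g\mathbf w_g^\top\W\mathbf Y_g$ then has risk at most $2\Delta_G^2$. It remains to bound $\Delta_G$.

\emph{Step 1: two lower bounds for all $s$.} In the constructions below we subtract a common constant from all coordinates to ensure $Em_1(X_1)=0$. This does not change $\|m\|_G$. A smooth bump of height $ch^s$ and width $h$ at $x$, in the first coordinate only, has $G\|m\|_G^2\le\sigma^2$ with probability tending to one if $c$ is small. So $\Delta_G\ge ch^s$. Taking every coordinate equal to $c\min\{1,(\sqrt G\,b)^{-1}\}\phi_0$ gives $\Delta_G\ge c\min\{1,(\sqrt G\,b)^{-1}\}$.

\emph{Step 2: a further lower bound for $s\le1/2$.} We use the path counting argument of first passage percolation [see Kesten (1986)]. On $\{1,\dots,J\}\times\R$, allow a move from $(j,t)$ to $(j,t')$ at cost $|t-t'|^s$, and a move from $(j,X_{gj})$ to $(k,X_{gk})$ at no cost. Let $\theta_j(t)$ be the smaller of 1 and the least cost of a path from $(1,x)$ to $(j,t)$. Then
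\[
\theta_j\in\Sigma(s,1),\qquad\theta_1(x)=0,\qquad\|\theta\|_G=0 .
\]
Since $t^s$ is subadditive, we need only consider paths that alternate between the two kinds of move and use no gene twice.

There are at most $(GJ)^k$ choices for the first $k$ genes and the arrays by which the path leaves them. For all $t$ and $\beta>0$, (i) gives $E\exp(-\beta G^s|X_j-t|^s)\le C\beta^{-1/s}/G$. Condition on the genes one at a time and apply Markov's inequality. The probability that some path reaches its $k$th gene at cost at most $kG^{-s}/\beta$ is then at most $(C\beta^{-1/s})^k$. This is as small as we wish for large $\beta$.

Take $k=\lceil c_0/(4C_0b)\rceil$ and $|t-x|\ge c_0/2$. A path to $(1,t)$ through fewer than $k$ genes covers a distance of at least $c_0/4$ by paid moves, and so costs at least $(c_0/4)^s$. Hence, outside the exceptional event, $\theta_1(t)\ge c\beta^{-1}\min(1,G^{-s}/b)$ for all such $t$. By (iii), $E\theta_1(X_1)$ obeys a bound of the same form. Centering and scaling $\theta$ gives $\Delta_G\ge c\beta^{-1}\min(1,G^{-s}/b)$, with $c$ independent of $\sigma$.

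\emph{Step 3: the upper bound for $s>1/2$.} We always have $\Delta_G\le M$, so assume $Gb^2\ge1$. For $m\in\cM$, Lemma~\ref{dec} applied to $K_0$ and $m^\delta$ gives, on $\Omega_G$,
\[
|m_1(x)|\le Ch^s+\Upsilon_G+C\sqrt v\,(\|m\|_G+\delta^{\min(s,1)}).
\]
By \eqref{ups}, $\Delta_G=O_p\{h^s+(\sqrt G\,b)^{-1}\}$.

\emph{Step 4: control of block averages for $s\le1/2$.} We may assume $b\ge G^{-s}$. In this step we use Lemma~\ref{poin} with $p=1$ and $H_j=\R$, and a standard localized Rademacher argument. Let
\[
\rho(m)=\sum_jE|m_j(X_j)-m_a(T)|,
\]
and let $\rho_G(m)$ be its sample version. Fix $A\ge1$, put $\rho_0=AG^{-s}$, and consider the $m\in\cM$ with $\rho(m)\le\rho_0$. For these, write
\[
m_j(X_j)-m_a(T)=\psi_j(X_j)-\psi_a(T)+\{\bar m(X_j)-\bar m(T)\}.
\]
Each of the three terms has $L^1$ norm at most $C\rho_0$. The function $\bar m$ is $Cb^{s-1}$-Lipschitz and lies within $Cb^s$ of $m_a$ on $[0,1]$. So $\bar m$ and the $\psi_j$ are uniformly $s$-H\"older.

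Suppose that a class of functions lies in a fixed space of dimension $d$, with $L^1$ norms at most $C\rho_0$ and uniform norms at most $u$. Expansion in an orthonormal basis bounds its Rademacher average by $C(du\rho_0/G)^{1/2}$. For the term in braces, $d\le C/b$ and $u\le Cb^s$.

For $\psi_j$, use the increments of its conditional expectations, under the law of $X_j$, on the dyadic partitions of $[-C_0,1+C_0]$ with $2^l\le G$ cells. At level $l$ we have $d\le2^l$ and $u\le C2^{-ls}$. The remainder is uniformly $O(G^{-s})$. Sum over $l$, and use symmetrization and contraction. This gives
\[
E\sup_{m\in\cM,\ \rho(m)\le\rho_0}|\rho_G(m)-\rho(m)|\le C\{(\rho_0G^{-s})^{1/2}+G^{-s}\}\le C\rho_0/\sqrt A .
\]

So with probability at least $1-C/\sqrt A$, this supremum is at most $\rho_0/2$. By scaling, every $m\in\cM$ with $\rho(m)\ge\rho_0$ then has $\rho_G(m)\ge\rho_0/2$. From now on let $m\in\cM$ satisfy $G\|m\|_G^2\le\sigma^2$. Then $\rho_G(m)\le CG^{-1/2}<\rho_0/2$ for large $A$, and so $\rho(m)\le\rho_0$.

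Lemma~\ref{poin} now gives $\int|\bar m'|\le C\rho_0/b$ and $|E\bar m(X_1)|=|E\psi_1(X_1)|\le C\rho_0$. Thus $\|\bar m\|_\infty\le C\rho_0/b$, and the average of $|m_a|$ over each block is at most $C\rho_0/b$. Consequently $|m_a|\le\lambda_0$ on at least half of each block, for some $\lambda_0\le C\rho_0/b$.

\emph{Step 5: control at $x$ for $s\le1/2$.} We finish with a truncation argument of De Giorgi type. Return to the original sets $H_j$ and work also on $\Omega_G$. For $\lambda\ge0$ put
\[
\theta_j^\lambda=(|m_j^\delta|-\lambda)_+,\qquad N(\lambda)=\sum_jE\{\theta_j^\lambda(X_j)^2;\ X_j\in H_j\}\le JM^2 .
\]
Let $\lambda\ge\lambda_0+2h^s$, and note that $L\delta^s\le h^s$. Then $\theta_a^\lambda$ vanishes on at least half of each block. By \eqref{nonloc}, $\int_0^1(\theta_a^\lambda)^2\le C[\theta^\lambda]_2^2$. Comparing each coordinate with coordinate $a$ and using Lemma~\ref{good}, we get $N(\lambda)\le C[\theta^\lambda]_{2,G}^2$.

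The map $z\mapsto(|z|-\lambda)_+$ is a contraction, so $[(|m|-\lambda)_+]_{2,G}\le\|m\|_G$. Also
\[
|\theta_j^\lambda-(|m_j|-\lambda)_+|\le L\delta^s1(|m_j^\delta|>\lambda-h^s)\le L(\delta/h)^s\theta_j^{\lambda-2h^s}.
\]
The bound on the counts of heavy bins now yields
\[
N(\lambda)\le C/G+C(\delta/h)^{2s}N(\lambda-2h^s).
\]
The ratio $\delta/h$ is at most a negative power of $G$. A fixed number of iterations therefore gives $N(\lambda)\le C/G$ for some $\lambda\le\lambda_0+Ch^s$. By (iii), there is a point $t$ within $h$ of $x$ at which $\theta_1^\lambda(t)\le C(Gh)^{-1/2}=Ch^s$. Hence
\[
|m_1(x)|\le CAG^{-s}/b+Ch^s .
\]
This shows that $\Delta_G=O_p(G^{-s}/b+h^s)$ and completes the proof.
\end{proof}

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Bourgain, J., Brezis, H. and Mironescu, P. (2001). Another look at Sobolev spaces. In \emph{Optimal Control and Partial Differential Equations} 439--455. IOS Press, Amsterdam.
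\item Chen, Y. (2023). Ranking from pairwise comparisons in general graphs and graphs with locality. arXiv:2304.06821.
\item Donoho, D. L. (1994). Statistical estimation and optimal recovery. \emph{Ann. Statist.} \textbf{22} 238--270.
\item Donoho, D. L. and Low, M. G. (1992). Renormalization exponents and optimal pointwise rates of convergence. \emph{Ann. Statist.} \textbf{20} 944--970.
\item Fan, J., Chen, Y., Chan, H. M., Tam, P. K. H. and Ren, Y. (2005). Removing intensity effects and identifying significant genes for Affymetrix arrays in macrophage migration inhibitory factor-suppressed neuroblastoma cells. \emph{Proc. Natl. Acad. Sci. USA} \textbf{102} 17751--17756.
\item Ferrere, B., Gamboa, F. and Loubes, J.-M. (2026). Minimax additive regression under unknown dependent designs. arXiv:2609.39212.
\item Gregory, K., Mammen, E. and Wahl, M. (2021). Statistical inference in sparse high-dimensional additive models. \emph{Ann. Statist.} \textbf{49} 1514--1536.
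\item Horowitz, J., Klemel\"a, J. and Mammen, E. (2006). Optimal estimation in additive regression models. \emph{Bernoulli} \textbf{12} 271--298.
\item Jiang, J., Fan, Y. and Fan, J. (2010). Estimation in additive models with highly or nonhighly correlated covariates. \emph{Ann. Statist.} \textbf{38} 1403--1432.
\item Jochmans, K. and Weidner, M. (2019). Fixed-effect regressions on network data. \emph{Econometrica} \textbf{87} 1543--1560.
\item Kesten, H. (1986). Aspects of first passage percolation. In \emph{Lecture Notes in Math.} \textbf{1180} 125--264. Springer, Berlin.
\item Low, M. G. (1992). Renormalization and white noise approximation for nonparametric functional estimation problems. \emph{Ann. Statist.} \textbf{20} 545--554.
\item Mammen, E., Linton, O. and Nielsen, J. (1999). The existence and asymptotic properties of a backfitting projection algorithm under weak conditions. \emph{Ann. Statist.} \textbf{27} 1443--1490.
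\item Opsomer, J. D. and Ruppert, D. (1997). Fitting a bivariate additive model by local polynomial regression. \emph{Ann. Statist.} \textbf{25} 186--211.
\item Spielman, D. A. and Srivastava, N. (2011). Graph sparsification by effective resistances. \emph{SIAM J. Comput.} \textbf{40} 1913--1926.
\item Stone, C. J. (1985). Additive regression and other nonparametric models. \emph{Ann. Statist.} \textbf{13} 689--705.
\item Tropp, J. A. (2012). User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.} \textbf{12} 389--434.
\item Wahl, M. (2014). A theory of nonparametric regression in the presence of complex nuisance components. arXiv:1403.1088.
\end{list}

\end{document}
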